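\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CZ}{\mu_{\mathrm{CZ}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\title{Tent functions and spectral invariants of disjoint balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Seyfaddini's optimal bound for the spectral invariant
of a Hamiltonian supported in disjoint balls of a monotone symplectic manifold.
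The proof applies the intermediate value theorem to the multiples of one
function. The only Conley--Zehnder index it needs is that of a linear rotation.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$.
The work of Viterbo, Schwarz and Oh \cite{Vit,Sch,Oh} attaches to a Hamiltonian
$H$ a number $c(H)$, the spectral invariant of the fundamental class. Suppose
that $H$ is supported in a disjoint union of small balls. The triangle
inequality bounds $c(H)$ by a sum with one term for each ball. Seyfaddini
\cite{Sey} proved that on a monotone manifold the capacity of the largest ball
is already an upper bound. By an argument of Polterovich \cite{Pol}, this leads
to lower bounds for Poisson bracket invariants of covers by balls; see
\cite[Theorem 9]{Sey}.

The purpose of this note is to simplify the proof of Seyfaddini's bound. The
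earlier proofs compute or estimate the Conley--Zehnder indices of degenerate,
non-constant periodic orbits. We show that these indices can be ignored. We
dominate $H$ by a multiple of a ``tent function'' and let the slope of the tent
grow from zero. The actions of the non-constant orbits stay essentially fixed
during this process, so these orbits cannot raise the spectral invariant. Only
the centers of the balls can, and near a center the flow is linear.

\subsection{Upper bounds for spectral invariants and tent functions}

Throughout, $M$ is \emph{monotone}: $\omega=\lambda c_1$ on $\pi_2(M)$ for a
constant $\lambda\neq0$ of either sign. The displacement energy $E(U)$ of a set
$U\subset M$ is the infimum of the Hofer norms of the Hamiltonian
diffeomorphisms $\phi$ with $\phi(U)\cap\overline U=\emptyset$.

Let $U_1,\dots,U_k\subset M$ be pairwise disjoint open sets, and let $U_j$ be
symplectomorphic to the open ball of radius $r_j$ in $\C^n$. We identify $U_j$
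with this ball and put $r=\max_j r_j$.

\begin{theo}\label{theo_bound}
Assume one of the following:
\begin{enumerate}
\item[(a)] every $U_j$ is displaceable and $E(U_j)<\frac{|\lambda|}{2}$;
\item[(b)] $\pi r^2\leq n|\lambda|$.
\end{enumerate}
Then every Hamiltonian $H\in C^\infty([0,1]\times M)$ supported in
$U_1\sqcup\dots\sqcup U_k$ satisfies
\[
0\leq c(H)\leq\pi r^2.
\]
\end{theo}

Under (a), this is the main theorem of \cite{Sey} (Theorem 2 there). Under (b),
it is a special case of a result of Ishikawa \cite{Ish}. Thus only the proof is
new.

\begin{remark}\label{rem:a_implies_b}
Condition (a) implies condition (b). Indeed, by the energy-capacity inequality
\cite[Theorem 1.1]{Ush}, a symplectically embedded ball of radius $r_j$ in a
closed symplectic manifold has displacement energy at least $\pi r_j^2$. Hence
(a) gives $\pi r^2<|\lambda|/2$. We make no other use of displaceability.
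\end{remark}

\subsection*{Tent functions}
Choose numbers $0<a_j<\pi r_j^2$. The corresponding \emph{tent function}
$K:M\to\R$ vanishes outside the balls and is given on $U_j$ by
\[
K(z)=\max\{a_j-\pi|z|^2,\,0\}.
\]
Theorem \ref{theo_bound} follows in a few lines from the next statement.

\begin{theo}\label{theo_tent}
Let $a=\max_j a_j$. If $a<n|\lambda|$, then $c(SK)\leq a$ for every $S>0$.
\end{theo}

\subsection{Earlier proofs}

Seyfaddini \cite{Sey} adds to $H$ a ``spectral killer'' in each ball and
compares the result with a radial function with four corners. Each corner
carries spheres of periodic orbits. He perturbs these spheres, takes the
indices of the resulting orbits from \cite{Oan}, and examines seven families of
orbits in turn.

The work closest to ours is Ishikawa's \cite[Proposition 4.5]{Ish}, which
treats strictly convex domains. The plan of dominating $H$ by a distance-like
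function, making that function steeper, and using the continuity of $c$ is
found there. His argument rests on estimates for the Robbin--Salamon indices of
degenerate orbits \cite[Section 3]{Ish}. These include a comparison lemma and a
bound on the change of index when a Hamiltonian is composed with a function of
one variable.

Tanny \cite{Tan} extends spectral killers to domains with contact type boundary
and proves the inequality $c(\sum H_j)\leq\max c(H_j)$ in several settings. On
aspherical manifolds, equality had been proved for incompressible Liouville
domains in \cite{HLS}. On monotone manifolds her results go through the indices
of the Reeb orbits on the boundary. Her Theorem 2, on rational manifolds, has
no index hypothesis and asks instead that the Reeb periods and the areas of
spheres lie in a common lattice. Our treatment of non-constant orbits is in
that spirit, but it needs no arithmetic condition on the radii.

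The proof below has no spectral killers, no Morse--Bott perturbations, and no
index of a non-constant or degenerate orbit. We do not attempt to treat the
more general domains of \cite{Ish,Tan}.

\section{Preliminaries on spectral invariants}\label{sec:prelim}

Everything in this section is standard; see \cite{MS,Oh,Sal}. Our sign
conventions agree with those of \cite{Sey}.

\subsection*{The action functional}
The flow $\phi^t_H$ is generated by the vector field $X_H$ with
$\omega(X_H,\cdot)=-dH$. In $\C^n$, the flow of $\pi|z|^2$ is therefore
$z\mapsto e^{2\pi it}z$. A \emph{capped orbit} $[z,u]$ of $H$ consists of a
$1$-periodic orbit $z$ and a disc $u$ with boundary $z$. Its action is
\[
\A_H([z,u])=\int_0^1H(t,z(t))\,dt-\int_{D^2}u^*\omega.
\]
Gluing a sphere $A\in\pi_2(M)$ to $u$ subtracts $\omega(A)=\lambda c_1(A)$ from
the action. In particular, the actions of all cappings of one orbit lie in a
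single coset of $\lambda\Z$.

\subsection*{The Conley--Zehnder index}
An orbit $z$ is non-degenerate if $1$ is not an eigenvalue of $d\phi^1_H$ at
$z(0)$. A capped non-degenerate orbit has an index $\CZ([z,u])\in\Z$, and
\begin{equation}\label{recap}
\CZ([z,u\#A])=\CZ([z,u])-2c_1(A).
\end{equation}
A critical point of a $C^2$-small Morse function, with its constant capping,
has index equal to its Morse index minus $n$.

We need one example. Let $s\in\R\setminus\Z$, and suppose that
$H=\mathrm{const}-s\pi|z|^2$ near the origin of a Darboux chart. The linearized
flow at the origin is $t\mapsto e^{-2\pi ist}\,\mathrm{Id}$. So the origin is a
non-degenerate orbit, and with the constant capping $u_0$ its index is
\begin{equation}\label{rotation}
\CZ([0,u_0])=n+2n\lfloor s\rfloor.
\end{equation}
Indeed, the index is constant as $s$ varies between consecutive integers, so by
our normalization it is $-n$ for $-1<s<0$ and $n$ for $0<s<1$. Replacing $s$ by
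$s+1$ multiplies the linearized flow by a fixed loop. This always changes the
index by the same amount, which must then be $2n$.

\subsection*{Spectral invariants}
The flows $\phi^t_H\circ\phi^t_G$ and $(\phi^t_H)^{-1}$ are generated by
$H\#G=H_t+G_t\circ(\phi^t_H)^{-1}$ and $\overline H=-H_t\circ\phi^t_H$,
respectively. We use the following properties of $c$; see \cite{Oh} and
\cite[Section 12.4]{MS}.

\begin{prop}\label{properties}
For all $H,G\in C^\infty([0,1]\times M)$:
\begin{enumerate}
\item (Normalization) $c(0)=0$.
\item (Monotonicity) $H\leq G$ implies $c(H)\leq c(G)$.
\item (Continuity) $|c(H)-c(G)|\leq\|H-G\|_\infty$.
\item (Triangle inequality) $c(H\#G)\leq c(H)+c(G)$.
\item (Spectrality) If all $1$-periodic orbits of $H$ are non-degenerate, then
$c(H)$ is the action of a capped orbit of index $n$.
\end{enumerate}
\end{prop}

By (3), $c$ extends to continuous functions such as $K$, and the extension
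still satisfies (2) and (3).

\section{Proofs of Theorems \ref{theo_bound} \& \ref{theo_tent}}

We first record what spectrality says about a degenerate Hamiltonian. This is
the usual construction of an action carrier, as in \cite[Section 3]{GG}.

\begin{lemma}\label{carrier}
Every smooth Hamiltonian $H$ has a capped orbit $[z,u]$ of action $c(H)$ such
that either $z$ is degenerate or $\CZ([z,u])=n$.
\end{lemma}

\begin{proof}
Take non-degenerate Hamiltonians $H_\nu\to H$ in $C^2$, and capped orbits
$[z_\nu,u_\nu]$ of $H_\nu$ with action $c(H_\nu)$ and index $n$. Along a
subsequence the points $z_\nu(0)$ converge, so $z_\nu$ converges in $C^1$ to a
$1$-periodic orbit $z$ of $H$. Extend $u_\nu$ to a capping $v_\nu$ of $z$ by
the cylinder of short geodesics from $z_\nu(t)$ to $z(t)$. The areas of these
cylinders tend to zero, so $\A_H([z,v_\nu])\to c(H)$. These actions lie in one
coset of $\lambda\Z$, and hence equal $c(H)$ for large $\nu$.

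The linearized flows along $z_\nu$ converge to the linearized flow along $z$,
and the index is locally constant on non-degenerate paths. So if $z$ is
non-degenerate, then $\CZ([z,v_\nu])=\CZ([z_\nu,u_\nu])=n$ for large $\nu$.
\end{proof}

We now deduce Theorem \ref{theo_bound} from Theorem \ref{theo_tent}.

\begin{proof}[Proof of Theorem \ref{theo_bound}]
By Remark \ref{rem:a_implies_b} we may assume (b). The support of $H$ is
compact, so there are numbers $0<a_j<\pi r_j^2$ such that the corresponding
tent function $K$ is positive on it. Then $H\leq SK$ for large $S$. Since
$a<\pi r^2\leq n|\lambda|$, Theorem \ref{theo_tent} gives
\[
c(H)\leq c(SK)\leq a<\pi r^2.
\]

The lower bound follows by iteration, as in \cite{Sey}. Let $G=H\#\cdots\#H$,
with $m$ factors. The Hamiltonian $\overline G$ is also supported in the balls,
so the upper bound applies to it. Therefore
\[
0=c(G\#\overline G)\leq c(G)+c(\overline G)\leq m\,c(H)+\pi r^2.
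\]
Dividing by $m$ and letting $m\to\infty$ gives $c(H)\geq0$.
\end{proof}

It remains to bound the spectral invariant of a tent.

\begin{proof}[Proof of Theorem \ref{theo_tent}]
Fix $S>0$. The set
\[
\Sigma=\{\ell a_j+m\lambda:\ 1\leq j\leq k,\ \ \ell,m\in\Z,\ \ 0\leq\ell\leq S\}
\]
is a finite union of cosets of $\lambda\Z$, so it is closed and discrete. Pick
$b\notin\Sigma$ with $a<b<n|\lambda|$. Since $b$ can be taken arbitrarily close
to $a$, it suffices to prove that $c(SK)<b$.

We first round off the rim of the tent. Choose $\eps>0$ so small that
$S\eps<\dist(b,\Sigma)$ and $\eps<a_j<\pi r_j^2-\eps$ for all $j$. Let
$\chi:\R\to\R$ be a smooth convex function with $\chi(h)=\max\{h,0\}$ for
$|h|\geq\eps$. Convexity gives $\chi(h)\geq\max\{h,0\}$, $0\leq\chi'\leq1$, and
\begin{equation}\label{intercept}
0\leq\chi(h)-h\chi'(h)\leq\chi(0)\leq\eps.
\end{equation}
Set $F(z)=\chi(a_j-\pi|z|^2)$ on $U_j$, and $F=0$ outside the balls. Then $F$
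is smooth and $F\geq K$. We claim that
\begin{equation}\label{barrier}
c(sF)\neq b\qquad\text{for all } s\in[0,S].
\end{equation}
The function $s\mapsto c(sF)$ is continuous and vanishes at $s=0$. By the
intermediate value theorem, \eqref{barrier} implies $c(SK)\leq c(SF)<b$, as
required.

To prove \eqref{barrier}, let $[z,u]$ be a capped orbit of $sF$ given by Lemma
\ref{carrier}. If $z$ lies outside the balls, then it is constant and
$c(sF)\in\lambda\Z\subset\Sigma$, so $c(sF)\neq b$. Otherwise $z$ lies in some
$U_j$. The quantity $h=a_j-\pi|z|^2$ is then constant along $z$, and
\[
z(t)=e^{-2\pi i\sigma t}z(0),\qquad\text{where }\sigma=s\chi'(h)\in[0,S].
\]
Write $u=u_0\#A$, where $u_0$ is a capping inside $U_j$ and $A\in\pi_2(M)$.

\medskip
\noindent\textbf{Case 1: $\sigma$ is an integer.}
The symplectic area of $u_0$ is $-\sigma\pi|z|^2=-\sigma(a_j-h)$. Thus
\begin{align*}
c(sF)&=s\chi(h)+\sigma(a_j-h)-\lambda c_1(A)\\
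&=\bigl(\sigma a_j-\lambda c_1(A)\bigr)+s\bigl(\chi(h)-h\chi'(h)\bigr).
\end{align*}
The first term belongs to $\Sigma$, and by \eqref{intercept} the second lies in
$[0,S\eps]$. Hence $c(sF)\neq b$.

\medskip
\noindent\textbf{Case 2: $\sigma$ is not an integer.}
Since $z(1)=z(0)$, the orbit is the center of $U_j$. Near this point
$sF=sa_j-s\pi|z|^2$, and $\sigma=s$. So the orbit is non-degenerate, and by
Lemma \ref{carrier} the index of $[z,u]$ is $n$. Now \eqref{recap} and
\eqref{rotation} force $c_1(A)=n\lfloor s\rfloor$, and therefore
\begin{equation}\label{center}
c(sF)=sa_j-n\lambda\lfloor s\rfloor
=(s-\lfloor s\rfloor)\,a_j+\lfloor s\rfloor\,(a_j-n\lambda).
\end{equation}
If $\lambda>0$ or $s<1$, the last term is at most $0$, so $c(sF)<a_j<b$. If
$\lambda<0$ and $s>1$, then $c(sF)>a_j+n|\lambda|>b$. Again $c(sF)\neq b$.

\medskip
This proves \eqref{barrier}, and with it the theorem.
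\end{proof}

\begin{remark}
When $\lambda<0$, Ishikawa's result needs no restriction on the radii. To
obtain this from the proof above, raise the tents one at a time. Order the
balls so that $a_1\leq\dots\leq a_k$, and take $S$ to be an integer. Put
$b_j=a_j+\delta$, where $0<\delta<n|\lambda|$ is such that no $b_j$ lies in
$\Sigma$, and require $S\eps<\dist(b_j,\Sigma)$ for all $j$. Let $F_j$ be the
part of $F$ supported in $U_j$. Along the path
\[
S(F_1+\dots+F_{j-1})+sF_j,\qquad 0\leq s\leq S,
\]
Case 2 can occur only at the center of $U_j$, where \eqref{center} is either
less than $a_j$ or greater than $a_j+n|\lambda|$. So $c$ never equals $b_j$ on
this path. By induction on $j$ we get $c(SF)<b_k=a+\delta$, and $\delta$ can be
taken arbitrarily small.
\end{remark}

\end{document}
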